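\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[ruled]{algorithm2e}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\df}{\operatorname{def}}

\title{Optimal Online Subadditive Allocation with Cancellations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buyers with subadditive valuations arrive one at a time, and a seller who has no prior information assigns indivisible items to them. The seller may take items back from earlier buyers at no cost, but may give items only to the current buyer. For XOS valuations, a classical greedy algorithm earns half of the optimal welfare in this model. For subadditive valuations over $m$ items, it yields an $\Omega(1/\log m)$ fraction.

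We determine the optimal competitive ratio of randomized algorithms for subadditive valuations. It is a constant $\rho^\star=0.361\ldots$, which we characterize exactly by a Hardy-type inequality and which satisfies $13/36\le\rho^\star\le 1/2-1/(6\zeta(3))$. In particular, subadditive buyers are strictly harder than XOS buyers. Both the guarantee and the matching impossibility are information-theoretic.
\end{abstract}

\section{Introduction}

A publisher sells next season's advertising slots to clients who call one after another. Each client values packages of slots and wants to know at once which slots are reserved for her. The publisher may later cancel part of a reservation to make room for a better offer, but cannot add to a campaign that has already been planned. Nothing is known about the clients still to come. How much of the best possible welfare can the publisher secure?

\paragraph{Cancellations.}
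Without prior information, irrevocable decisions admit no constant competitive ratio, even for a single item. Free cancellations make the single-item problem trivial. They also suffice for fractionally subadditive (XOS) valuations: the greedy algorithm of Dobzinski, Nisan and Schapira~\cite{DNS} lets each buyer take her favorite bundle from her predecessors at the current item prices, and earns half of the optimum.

\paragraph{Subadditivity.}
That algorithm relies on item prices that certify how much a buyer retains when part of her bundle is cancelled. For a subadditive valuation over $m$ items, such prices may capture only a $\Theta(1/\log m)$ fraction of the value~\cite{Dob,BR}. Feige~\cite{Feige} removed this logarithmic loss offline, and Correa and Cristi~\cite{CC} removed it online when valuations are independent with known distributions. Both approaches need to know the competition that a buyer will face, at least in distribution. In our setting an adversary chooses that competition.

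\subsection{Our results}

We find the exact competitive ratio of this problem. Let
\[
\kappa(x)=x+(1-x)\ln(1-x)\quad\text{for }0\le x<1,\qquad \kappa(1)=1.
\]
For a measurable function $q:(0,1]\to[0,1]$, write $\bar q(u)=\frac1u\int_0^u q$ for its running average.

\begin{definition}\label{def:adm}
A polynomial $\varphi(x)=\sum_r\alpha_rx^r$ with nonnegative coefficients is \emph{admissible} if $\varphi'(1)\le1$ and
\begin{equation}\label{eq:hardy}
\int_0^1\varphi(\bar q(u))\,du\ \le\ \int_0^1\kappa(q(u))\,du
\qquad\text{for every measurable }q:(0,1]\to[0,1].
\end{equation}
Let $\rho^\star=\sup\{\varphi(1):\varphi\text{ is admissible}\}$.
\end{definition}

We prove that a $\rho^\star$-competitive randomized algorithm exists (Theorem~\ref{thm:alg}), and that no algorithm does better (Theorem~\ref{thm:hard}). Proposition~\ref{prop:num} in the appendix shows that
\[
0.3611<\frac{13}{36}\le\rho^\star\le\frac12-\frac1{6\zeta(3)}<0.3614 .
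\]
We are not aware of a published constant guarantee for this problem, or of an earlier impossibility below $1/2$. Our algorithm is obtained through fixed-point and minimax arguments, and we make no claim about its running time.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
Valuations & Previous guarantee & This paper\\
\hline
XOS & $1/2$ \cite{DNS} & \\
\hline
Subadditive & $\Omega(1/\log m)$, from \cite{DNS,BR} & exactly $\rho^\star=0.361\ldots$ (Theorems~\ref{thm:alg} and~\ref{thm:hard})\\
\hline
\end{tabular}
\caption{Competitive ratios with free cancellations and adversarial buyers.}
\end{table}

Both directions are about \emph{covers}. If the sets that a buyer keeps in $r$ different runs of an algorithm cover a bundle, then on average she keeps at least $1/r$ of its value. The coefficient $\alpha_r$ is the rate of covers of size $r$. For each item, the covers that need it must be matched to distinct runs, and~\eqref{eq:hardy} is the condition for such a matching to exist.

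\subsection{Related Work}

\paragraph{Cancellations.}
Selling with cancellations was introduced by Babaioff, Hartline and Kleinberg~\cite{BHK} and by Constantin et al.~\cite{CFMP}. The cost-free version is the free disposal assumption of Feldman et al.~\cite{FKMMP} in online matching. Ekbatani et al.~\cite{ENNV} study prophet inequalities with cancellation costs.

\paragraph{Subadditive allocation.}
Feige's offline $1/2$-approximation~\cite{Feige} covers each bundle by two correlated outcomes, obtained by orienting a graph. With independent priors and irrevocable decisions, Correa and Cristi~\cite{CC} obtain $1/6$ from random scores defined by a fixed point. MacRury et al.~\cite{MNPSSS} make this efficient, using scores that copy the competition on a sampled bundle, and Kroll et al.~\cite{KMRS} improve the ratio to $1/4$. Our algorithm uses these ideas of sampled bundles, self-consistent scores and covers. Its allocation rule and analysis differ because it must handle arbitrary correlation.

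Cristi and Zhang~\cite{CZ} and Kroll et al.~\cite{KMRS} show that $1/2$ is impossible in the irrevocable model. Like them, we use minimum-cover valuations and hide a partition that suits all buyers (see also~\cite{EH}). The shrinking set of relevant items in our instance is in the spirit of Karp, Vazirani and Vazirani~\cite{KVV}.

\paragraph{Matchings in sparse random graphs.}
Our bids follow the belief propagation recursion for matchings, as analyzed by Bordenave, Lelarge and Salez~\cite{BLS} and applied to hypergraph orientation by Lelarge~\cite{Lel}. The impossibility proof adapts the interpolation method~\cite{FL,BGT}. It also uses the fact that the matching number can be estimated locally~\cite{NO}. We prove the versions that we need.

\section{Preliminaries and Model}

There is a finite set $M$ of items, known in advance. A valuation $v:2^M\to\mathbb R_{\ge0}$ is always monotone, satisfies $v(\emptyset)=0$, and is \emph{subadditive}: $v(S\cup S')\le v(S)+v(S')$.

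An oblivious adversary fixes a sequence $v_1,\dots,v_n$, whose length is unknown to the algorithm. At time $t$, the algorithm sees $v_t$ and hands any set of items to buyer $t$. The previous holders of these items lose them. If $S_t$ is the set that buyer $t$ holds at the end, the welfare is $\ALG=\sum_tv_t(S_t)$. Let $\OPT$ be the maximum of $\sum_t v_t(O_t)$ over disjoint sets $O_1,\dots,O_n$. An algorithm is \emph{$\rho$-competitive} if $\E[\ALG]\ge\rho\cdot\OPT$ for every item set and every sequence.

\subsection{Admissible polynomials}

An admissible polynomial has $\alpha_0=\alpha_1=0$. Indeed, $q=0$ gives $\alpha_0=0$, and $q=\ind_{(0,\varepsilon]}$ gives $\alpha_1(1+\ln(1/\varepsilon))\le1$ for every $\varepsilon\in(0,1)$.

Let $\psi(Y)=Y-1+e^{-Y}$, which is increasing for $Y\ge0$. Maximizing over $Y$ shows that
\begin{equation}\label{eq:dual}
qY-\psi(Y)\le\kappa(q)\qquad(Y\ge0,\ 0\le q\le1),
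\end{equation}
with equality when $q=1-e^{-Y}$. If $C$ is a sum of independent Bernoulli variables with means $y_i$, and $Y=\sum_iy_i$, then $\E[(C-1)^+]=Y-1+\prod_i(1-y_i)$. Hence
\begin{equation}\label{eq:bern}
\psi(Y)-\sum_iy_i^2\ \le\ \E[(C-1)^+]\ \le\ \psi(Y).
\end{equation}
Admissibility enters the algorithm through the following consequence of the Blackwell--Dubins bound~\cite{BD}.

\begin{lemma}\label{lem:mart}
Let $\varphi$ be admissible, let $q$ be a random variable in $[0,1]$, and let $m_t=\E[q\mid\mathcal F_t]$ for a filtration $\mathcal F_1\subseteq\dots\subseteq\mathcal F_n$. Then $\E[\varphi(\max_tm_t)]\le\E[\kappa(q)]$.
\end{lemma}
\begin{proof}
Let $f:(0,1]\to[0,1]$ be nonincreasing with the same distribution as $q$. Fix $c$, and suppose that $A=\{\max_tm_t>c\}$ has probability $u>0$. Splitting $A$ by the first time at which $m_t>c$ gives $c<\E[q\mid A]\le\bar f(u)$. As $\bar f$ is nonincreasing, $\{\bar f>c\}$ has measure at least $u$. Thus $\bar f$ stochastically dominates $\max_tm_t$, and the claim follows from~\eqref{eq:hardy}.
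\end{proof}

\subsection{Hypergraph matchings}\label{sec:match}

A hypergraph $G$ is a multiset of edges, each a possibly empty subset of a fixed finite vertex set. A \emph{matching} assigns some of the edges to distinct vertices, each edge to one of its own vertices. Let $\nu(G)$ be the maximum size of a matching, and let $\df(G)=|G|-\nu(G)$ be the \emph{deficiency}. Since $\nu$ is the rank function of a transversal matroid, $\df$ is supermodular in the set of edges.

A vertex is \emph{saturated} if every maximum matching uses it. Adding an edge raises the deficiency by one if all of its vertices are saturated, and leaves it unchanged otherwise. Applying this to singleton edges and using supermodularity, we see that a saturated vertex stays saturated when edges are added.

\section{The Algorithm}

We first let the sequence be drawn from a known, arbitrarily correlated distribution. Section~\ref{sec:noprior} then removes the prior.

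\subsection{Algorithm with a correlated prior}

Fix a finitely supported distribution over sequences of length $n$, and a nonzero admissible polynomial $\varphi$ of degree $R$. Write $\sigma_t=(v_1,\dots,v_t)$, and let $(O_1,\dots,O_n)$ be an optimal allocation, chosen as a function of $\sigma_n$.

Each buyer samples a bundle and bids on its items, and each item is allocated in proportion to the bids. The algorithm has a large parameter $\lambda$. For each possible prefix $\sigma_t$, it also uses a distribution $\mu(\sigma_t)$ on $[1,1+n\lambda]^M$, which predicts the competition that buyer $t$ will face.

\begin{algorithm}[h]
When buyer $t$ arrives, do the following with fresh randomness.
\begin{itemize}
\item Draw $X_t$ from the conditional distribution of $O_t$ given $\sigma_t$.
\item Choose $r\in\{2,\dots,R\}$ with probability $r\alpha_r$. With the remaining probability, set $b_t=0$.
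\item If $r$ was chosen, draw $Z^2,\dots,Z^r$ independently from $\mu(\sigma_t)$, and set
\[
b_{tj}=\ind[j\in X_t]\cdot\Big(\frac1\lambda+\sum_{i=2}^r\frac1{Z^i_j}\Big)^{-1}.
\]
\item Hand each item $j$ to buyer $t$, independently, with probability $b_{tj}/(1+\sum_{s\le t}b_{sj})$.
\end{itemize}
\caption{Proportional allocation with cancellations.}\label{alg}
\end{algorithm}

The probabilities telescope. Given all the bids, the items are allocated independently, and buyer $t$ keeps item $j$ with probability
\begin{equation}\label{eq:keep}
\frac{b_{tj}}{Z_{tj}+b_{tj}},\qquad\text{where }Z_{tj}=1+\sum_{s\ne t}b_{sj}.
\end{equation}

\begin{lemma}\label{lem:fix}
The predictions can be chosen so that, for every $t$ and every possible $\sigma_t$, the conditional distribution of $Z_t$ given $\sigma_t$ is $\mu(\sigma_t)$.
\end{lemma}
\begin{proof}
There are finitely many prefixes, so the families of predictions form a compact convex set in the weak topology. Bids lie in $[0,\lambda]$. Thus sending a family to the resulting conditional distributions of the $Z_t$ maps this set into itself. The map is built from finite products, finite mixtures and images under continuous functions, so it is continuous. The Schauder--Tychonoff theorem gives a fixed point.
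\end{proof}

We use these predictions from now on. Given $\sigma_t$, the vector $Z_t$ is independent of buyer $t$'s own draws. So conditionally on $\sigma_t$, $X_t$ and $r$, the vectors $Z^1:=Z_t,Z^2,\dots,Z^r$ are i.i.d.\ with distribution $\mu(\sigma_t)$. Set $Z^0_j=\lambda$ and
\[
\xi^i_j=\frac{1/Z^i_j}{\sum_{l=0}^r1/Z^l_j}\qquad(i=0,\dots,r).
\]
For $j\in X_t$, the probability in~\eqref{eq:keep} is exactly $\xi^1_j$. The share $\xi^0_j$ is wasted, and we measure the total waste on item $j$ by
\[
\Delta_j=\E\Big[\sum_ta_{tj}\sum_r\alpha_r\,\E[\xi^0_j\mid\sigma_t,r]\Big],
\qquad\text{where }a_{tj}=\Pr[j\in O_t\mid\sigma_t].
\]

\begin{lemma}\label{lem:cover}
If $V$ bounds all values in the support, then $\E[\ALG]\ge\varphi(1)\,\E[\OPT]-V\sum_j\Delta_j$.
\end{lemma}
\begin{proof}
Condition on $\sigma_t$, $X_t$ and $r$. Given $Z^1,\dots,Z^r$, put each $j\in X_t$ independently in one of the sets $S^0,\dots,S^r$, choosing $S^i$ with probability $\xi^i_j$. Each of $S^1,\dots,S^r$ is distributed as the final bundle $S_t$. By subadditivity,
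\[
r\,\E[v_t(S_t)\mid\sigma_t,X_t,r]\ \ge\ v_t(X_t)-V\sum_{j\in X_t}\E[\xi^0_j\mid\sigma_t,r].
\]
Multiply by $\alpha_r$, sum over $r$ and $t$, and use $\E[v_t(X_t)]=\E[v_t(O_t)]$.
\end{proof}

It remains to show that the waste vanishes. We count the losing high bids in two ways.

\begin{lemma}\label{lem:waste}
Let $\Lambda\ge R$ be an integer and $\lambda=\Lambda^{\Lambda+2}$. Then $\Delta_j=O(1/\Lambda)$, where the implied constant depends only on $n$ and $R$.
\end{lemma}
\begin{proof}
We drop the index $j$. By averaging, some $\tau\in\{\Lambda,\Lambda^2,\dots,\Lambda^\Lambda\}$ satisfies
\begin{equation}\label{eq:gap}
\sum_t\big(\Pr[\tau/\Lambda<b_t\le\tau]+\Pr[\tau<Z_t\le\Lambda\tau]\big)\le\frac{2n}\Lambda .
\end{equation}
Let $C$ be the number of bids above $\tau$, and define
\[
\Gamma=\sum_{t:\,b_t>\tau}\Big(1-\frac{b_t}{1+\sum_sb_s}\Big),\qquad
p_t=\Pr[Z_t>\tau\mid\sigma_t],\qquad
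Y=\sum_ta_t\varphi'(p_t).
\]

We first bound $\E[\Gamma]$ from above. We always have $\Gamma\le n$, and if no bid lies in $(\tau/\Lambda,\tau]$ then $\Gamma\le(C-1)^++(n+1)/\Lambda$. Given $\sigma_n$, the bids are independent. The event $b_t>\tau$ requires $j\in X_t$ and $Z^2,\dots,Z^r>\tau$, so its conditional probability is at most $a_t\sum_rr\alpha_rp_t^{r-1}=a_t\varphi'(p_t)$. By~\eqref{eq:bern} and~\eqref{eq:gap},
\begin{equation}\label{eq:up}
\E[\Gamma]\le\E[\psi(Y)]+O(1/\Lambda).
\end{equation}

For the lower bound, condition on $\sigma_t$, $r$ and $j\in X_t$. Let $A$ be the event that $Z^1,\dots,Z^r$ all exceed $\Lambda\tau$. On $A$ we have $b_t>\Lambda\tau/r\ge\tau$. Outside $A$ we have $\xi^0\le\Lambda\tau/\lambda\le1/\Lambda$. As $A$ is symmetric in $Z^1,\dots,Z^r$, the conditional expected contribution of buyer $t$ to $\Gamma$ is at least
\[
\E[(1-\xi^1)\ind_A]=\frac1r\,\E[(r-1+\xi^0)\ind_A]\ge\frac1r\Big((r-1)\Pr[A]+\E[\xi^0]-\frac1\Lambda\Big).
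\]
Also $\Pr[A]\ge p_t^r-r\Pr[\tau<Z_t\le\Lambda\tau\mid\sigma_t]$. Summing and using~\eqref{eq:gap} gives
\begin{equation}\label{eq:low}
\E[\Gamma]\ge\Delta+\E\Big[\sum_ta_t\big(p_t\varphi'(p_t)-\varphi(p_t)\big)\Big]-O(1/\Lambda).
\end{equation}

Now let $q=1-e^{-Y}$ and $m_t=\E[q\mid\sigma_t]$. The equality case of~\eqref{eq:dual} gives
\[
\E[\psi(Y)]=\E\Big[\sum_ta_t\varphi'(p_t)m_t\Big]-\E[\kappa(q)].
\]
Comparing~\eqref{eq:up} and~\eqref{eq:low}, we obtain
\begin{align*}
\Delta-O(1/\Lambda)
&\le\E\Big[\sum_ta_t\big(\varphi(p_t)+\varphi'(p_t)(m_t-p_t)\big)\Big]-\E[\kappa(q)]\\
&\le\E\Big[\sum_ta_t\varphi(m_t)\Big]-\E[\kappa(q)]&&\text{(convexity)}\\
&=\E\Big[\sum_t\ind[j\in O_t]\,\varphi(m_t)\Big]-\E[\kappa(q)]&&\text{(definition of $a_t$)}\\
&\le\E[\varphi(\max_tm_t)]-\E[\kappa(q)]&&\text{(the $O_t$ are disjoint).}
\end{align*}
The last expression is at most zero by Lemma~\ref{lem:mart}.
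\end{proof}

\subsection{Algorithm without a prior}\label{sec:noprior}

\begin{theorem}\label{thm:alg}
There is a $\rho^\star$-competitive randomized algorithm for subadditive buyers.
\end{theorem}
\begin{proof}
Fix $M$ and a finite family of sequences. Pad them with zero valuations to a common length. This does not change $\OPT$ and cannot increase an algorithm's welfare. There are finitely many deterministic algorithms on this family. For any prior on it, Lemmas~\ref{lem:cover} and~\ref{lem:waste} with $\Lambda\to\infty$ show that the best of them earns at least $\varphi(1)\,\E[\OPT]$. This holds for every admissible $\varphi$, so it earns at least $\rho^\star\E[\OPT]$. The minimax theorem, with payoff $\ALG-\rho^\star\OPT$, gives a randomized algorithm with ratio $\rho^\star$ on every sequence of the family.

In general, an algorithm specifies a distribution over subsets of $M$ for each history of valuations and past actions. Algorithms thus form a product of simplices, which is compact. The guarantee on any one sequence is a closed condition on finitely many coordinates. Every finite collection of these conditions can be met, so all of them can be met at once.
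\end{proof}

\section{The Impossibility}

\begin{theorem}\label{thm:hard}
If a randomized algorithm is $\rho$-competitive for subadditive buyers, then $\rho\le\rho^\star$.
\end{theorem}

We extract from the algorithm a hypergraph whose vertices are runs and whose edges are covers. For a typical item, almost all of the covers that need it can be matched. We then show that this forces the edge sizes to satisfy~\eqref{eq:hardy}.

\subsection{The instances}

Fix integers $R,L\ge3$, and set $H=L^2$ and $\varepsilon=e^{-2H}/L$. Let $\theta$ be the reciprocal of an integer, such that $HR^2\theta\le\varepsilon$ and $\theta$ is small enough for Lemma~\ref{lem:decouple} below. Take an integer $B\ge2H/\varepsilon$, let $\eta=\theta/B$, and take an integer $K\ge B/\eta$. There are $T=H/\theta$ batches of $B$ buyers each. So $n=TB$ and $n\eta=H$.

A \emph{node} of depth $s<T$ is a string $u\in[K]^s$, and a \emph{leaf} is a string $\omega\in[K]^T$. A \emph{label} is a triple $z=(u,b,k)$, where $u$ is a node, $b\in[B]$ and $k\in[K]$. Its \emph{string} is the concatenation $uk$, and its depth is that of $u$. Write $(u,b,k)\prec(u',b',k')$ if $uk$ is a proper prefix of $u'k'$, or if $uk=u'k'$ and $b<b'$. The items are all $0/1$ vectors $x$ indexed by labels. Define the nonempty bundles
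\[
O_z=\{x:\ x_z=1,\text{ and }x_{z'}=0\text{ for all }z'\prec z\}.
\]
Let $g=(g_z)$ be any family in which $g_z$ is a valuation on $O_z$ with $g_z(O_z)=1$. Buyer $(u,b)$ has the subadditive valuation
\[
v_{u,b}(S)=\max_{k\in[K]}\ g_{(u,b,k)}\big(S\cap O_{(u,b,k)}\big).
\]
The sequence of a leaf $\omega$ goes through the proper prefixes $u$ of $\omega$ by increasing length, and presents buyers $(u,1),\dots,(u,B)$ for each. The labels whose strings are prefixes of $\omega$ form a chain, with one label per buyer. Their bundles are therefore disjoint, and $\OPT=n$.

\subsection{From algorithms to hypergraphs}

Let $\mathcal E$ be a hypergraph in which every edge $e$ has a label $z(e)$. For $0/1$ vectors $x,y$, define
\[
G(x,y)=\{e\in\mathcal E:\ x_{z(e)}=1,\text{ and }y_{z'}=0\text{ for all }z'\prec z(e)\}.
\]
Thus $G(x,x)$ consists of the edges with $x\in O_{z(e)}$. From now on, $x$ and $y$ are independent vectors of independent Bernoulli$(\eta)$ bits.

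\begin{lemma}\label{lem:hyper}
If a $\rho$-competitive algorithm exists, then there is a labeled hypergraph $\mathcal E$ on some number $N$ of vertices, with a leaf $\omega(w)$ for each vertex $w$, such that:
\begin{enumerate}
\item[(a)] $|\mathcal E|\ge(\rho-2/R)nN$, each depth has at most $BN$ edges, and edges have size at most $R$;
\item[(b)] each vertex lies in at most one edge for each depth and each $b\in[B]$;
\item[(c)] if $w\in e$ and $z(e)=(u,b,k)$, then $u$ is a prefix of $\omega(w)$ but $uk$ is not;
\item[(d)] $\E[\df(G(x,x))]\le\varepsilon N$.
\end{enumerate}
\end{lemma}
\begin{proof}
A \emph{policy} specifies the set handed to each buyer $(u,b)$. For each leaf and each buyer $(u,b)$ in its sequence, it also declares a label $(u,b,k)$. Its payoff on a leaf is the sum over buyers of $g_z(S\cap O_z)$, where $z$ is the buyer's declared label and $S$ is her final bundle. We average this payoff over the leaves.

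For every $g$, the algorithm yields a mixture of policies with payoff at least $\rho n$. The payoff is linear in $g$, the families $g$ form a compact convex set, and there are finitely many policies. By the minimax theorem, a single mixture has payoff at least $\rho n$ for every $g$. After a rational approximation, the uniform distribution on some finite list of policies has payoff at least $(\rho-1/R)n$ for every $g$.

The vertices are the pairs consisting of an entry of this list and a leaf. For a vertex $w$ and a position $t\in[n]$, let $z(w,t)$ be the declared label and let $S(w,t)$ be the final bundle intersected with $O_{z(w,t)}$. A \emph{cover} with label $z$ is a set of pairs $(w,t)$ that declare $z$ and whose sets $S(w,t)$ have union $O_z$. All pairs in a cover have the same $t$, so we may regard it as a set of vertices.

Suppose that weights $c(w,t)\ge0$ give every cover total weight at least one. For $S\subseteq O_z$, let $g_z(S)$ be the least weight of a collection of pairs declaring $z$ whose sets cover $S$, truncated at one (and equal to one if no such collection exists). This is a valuation with $g_z(O_z)=1$, and $g_{z(w,t)}(S(w,t))\le c(w,t)$. Hence $\sum c(w,t)\ge(\rho-1/R)nN$. By linear programming duality, there is a rational fractional packing of covers of at least this total weight. Replicating every policy by a common denominator, and updating $N$, we may assume that the packing is integral.

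Discard the covers of size more than $R$, of which there are at most $nN/R$. Call a pair $(w,t)$ \emph{lucky} if the string of $z(w,t)$ is a prefix of $\omega(w)$. Delete the lucky pairs from the remaining covers, keeping any cover that becomes empty. The result is $\mathcal E$, and (a)--(c) hold.

For (d), fix an item $x$. Each edge of $G(x,x)$ came from a cover containing a pair with $x\in S(w,t)$. A vertex gives $x$ to at most one buyer, and each pair lies in at most one cover. So these pairs belong to distinct vertices, and $\df(G(x,x))$ is at most the number of lucky pairs with $x\in S(w,t)$.

Fix a policy and a node $u$. The holder of $x$ at the end of batch $u$ does not depend on the next letter $k$ of the leaf. A lucky pair in this batch can have $x\in S(w,t)$ only if that holder is some $(u,b)$ with $x_{(u,b,k)}=1$. Over $x$ and a uniform $k$, this has probability at most
\[
\E\Big[\max_b\frac1K\sum_kx_{(u,b,k)}\Big]\le\eta+\sqrt{B\eta/K}\le2\eta,
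\]
since each of the $B$ averages has variance at most $\eta/K$. Summing over batches and vertices gives $2\eta TN=2HN/B\le\varepsilon N$.
\end{proof}

\subsection{Separating the two roles of a bit}

In $G(x,x)$, the bit $x_z$ creates the edges labeled $z$ and removes edges with later labels. We show that these two effects can be made independent.

\begin{lemma}\label{lem:decouple}
If $\theta$ is small enough in terms of $R$, $H$ and $\varepsilon$ alone, then $\E[\df(G(x,y))]\le2\varepsilon N$.
\end{lemma}
\begin{proof}
Both $G(x,x)$ and $G(x,y)$ have the same expected number of edges. It suffices to show that their expected matching numbers differ by at most $\varepsilon N$, and for this we may ignore empty edges.

\emph{A local estimate.}
For a hypergraph $G$ with degrees $d_w$, duality for bipartite matching shows that $\nu(G)$ is the minimum over $c\in[0,1]^N$ of the convex function
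\[
F(c)=\sum_wc_w+\sum_{e\in G}\Big(1-\min_{w\in e}c_w\Big).
\]
Run projected subgradient descent from $c^0=0$ with step size $J^{-1/2}$, splitting each edge's term equally among its minimizing vertices. Coordinate $w$ of the subgradient has absolute value at most $1+d_w$, so the standard bound gives
\[
0\le\frac1J\sum_{i<J}F(c^i)-\nu(G)\le\frac1{\sqrt J}\sum_w(1+d_w)^2 .
\]
Sharing each edge's term of $F$ equally among all its vertices, write $\frac1J\sum_{i<J}F(c^i)=\sum_wf_w(G)$. Then $0\le f_w\le1+d_w$. Moreover, $f_w$ depends only on the \emph{ball} of $w$, meaning the edges on walks of at most $J$ edges from $w$.

All hypergraphs below are contained in $G^+=\{e:x_{z(e)}=1\}$. By (b), its degrees satisfy $\E[(1+d^+_w)^2]\le(H+2)^2$. Fix $J$ so that $(H+2)^2/\sqrt J\le\varepsilon/3$.

\emph{Replacing one bit at a time.}
Start with $y=x$, and replace the bits $y_z$ by independent copies one at a time. Consider the step for $z$, condition on the bits of all other labels, and let $f^{ab}_w$ be the value of $f_w$ when $(x_z,y_z)=(a,b)$. The expectation of $f_w$ changes in absolute value by
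\[
\eta(1-\eta)\,\big|f_w^{11}+f_w^{00}-f_w^{10}-f_w^{01}\big| .
\]
Call $z$ \emph{bad for $w$} if the ball of $w$ in $G^+$ contains both an edge labeled $z$ and an edge with a label $z'\succ z$. If $z$ is not bad when $x_z=1$, then $f^{ab}_w$ does not depend on $a$ or does not depend on $b$, and the change is zero. So the total change in $\E[\sum_wf_w]$ is at most
\begin{equation}\label{eq:bad}
2\,\E\Big[\sum_w(1+d_w^+)\cdot\#\{z:z\text{ is bad for }w\}\Big].
\end{equation}

\emph{Counting bad labels.}
If $z$ is bad for $w$, take a shortest chain $e_0,\dots,e_l$ of consecutively intersecting edges in the ball with $z=z(e_0)\prec z(e_l)$. Then $1\le l\le2J$, and none of $e_1,\dots,e_l$ has label $z$. Pick $w_0\in e_0\cap e_1$. To bound~\eqref{eq:bad}, we enumerate the following objects in order, weighted by the probability that all of the edges lie in $G^+$:
\begin{itemize}
\item the vertex $w_0$, and the walk $e_1,\dots,e_l$ starting from it;
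\item the edge $e_0$;
\item a walk of at most $J$ edges from $w_0$ to $w$, and at most one more edge at $w$.
\end{itemize}
There are $N$ choices of $w_0$. By (b), a vertex has at most one edge with each previously used label. Each of its at most $n$ other edges contributes a new factor $\eta$. So each choice of an edge and a next vertex multiplies the total weight by at most $R(H+3J+2)$.

The choice of $e_0$ contributes much less. Its label $(u,b,k)$ has not been used before. By (c), $u$ must be the longest common prefix of $\omega(w_0)$ and the string of $z(e_l)$. So there are at most $B$ choices, of total weight at most $B\eta=\theta$. Thus~\eqref{eq:bad} is at most $\theta N$ times a function of $R$, $H$ and $J$. For small $\theta$ this is at most $\varepsilon N/3$.
\end{proof}

\subsection{From hypergraphs to polynomials}

For $0\le s<T$, let
\[
\ell_s=(1-\eta)^{Bs},\qquad
\varphi_s(p)=\frac1{BN}\sum_{e\in\mathcal E\text{ of depth }s}p^{|e|}.
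\]
By (a) and (b), $\varphi_s(1)\le1$ and $\varphi_s'(1)\le1$.

\begin{lemma}\label{lem:interp}
For every measurable $q:(0,1]\to[0,1]$,
\[
\sum_{s<T}\theta\,\ell_s\,\varphi_s(\bar q(\ell_s))\le\int_0^1\kappa(q)+4\varepsilon .
\]
\end{lemma}
\begin{proof}
Call a node $u$ \emph{alive} if $y_z=0$ for every label $z$ whose string is a prefix of $u$. At depth $s$ this has probability $\ell_s$. Let $G'$ consist of the edges $e$ such that $x_{z(e)}=1$ and the node of $z(e)$ is alive. It contains $G(x,y)$ and has at most $nN\eta\theta\le\varepsilon N$ additional edges in expectation. So $\E[\df(G')]\le3\varepsilon N$.

Next, give each edge its own independent Bernoulli$(\eta)$ bit in place of the shared bit $x_{z(e)}$. This does not increase the expected deficiency. To see this, treat one label at a time and condition on everything else. If the edges with that label are included independently with probability $a$, supermodularity makes the expected deficiency convex in $a$. Its value at $\eta$ is thus at most the $(1-\eta,\eta)$ mixture of its values at $0$ and $1$.

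Let $p_s=\bar q(\ell_s)$. We now replace the edges by singletons, one at a time. Consider an edge $e$ of size $r\ge1$ whose node $u$ has depth $s$. For $w\in e$, let $\beta_w$ be the probability that $w$ is saturated in the current random hypergraph without $e$, given that $u$ is alive. These events are increasing in the edge bits and in the remaining bits $1-y_z$, all of which are independent. By Harris's inequality~\cite{Harris}, increasing events in a product space are positively correlated. So all vertices of $e$ are saturated with conditional probability at least $\beta^r$, where $\beta=\min_{w\in e}\beta_w$.

Replace $e$ by a singleton at a vertex attaining this minimum. The singleton is present when $u$ is alive and a fresh bit with mean $\eta rp_s^{r-1}\le\eta R\le1$ equals one. By Section~\ref{sec:match} and the convexity of $\beta\mapsto\beta^r$, the expected deficiency increases by at most
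\[
\ell_s\eta\,\big(rp_s^{r-1}\beta-\beta^r\big)\le\ell_s\eta\,(r-1)p_s^r .
\]
Empty edges are simply deleted, and the last bound also holds for them with $r=0$. The final hypergraph $G''$ therefore satisfies
\begin{equation}\label{eq:loopsup}
\frac1N\E[\df(G'')]\le3\varepsilon+\sum_s\theta\ell_s\big(p_s\varphi_s'(p_s)-\varphi_s(p_s)\big).
\end{equation}

On the other hand, $\df(G'')=\sum_w(C_w-1)^+$, where $C_w$ counts the singletons present at $w$. By (c), their nodes all lie on the path to $\omega(w)$. Couple $y$ with a uniform $U\in(0,1]$ so that the node of depth $s$ on this path is alive exactly when $U\le\ell_s$. Given $U$, the variable $C_w$ is a sum of at most $n$ independent bits, each with mean at most $\eta R$. By~\eqref{eq:bern} and~\eqref{eq:dual},
\[
\E[(C_w-1)^+\mid U]\ge q(U)\,\E[C_w\mid U]-\kappa(q(U))-n\eta^2R^2 .
\]
We have $n\eta^2R^2\le\varepsilon$ and $\E[q(U)\ind[U\le\ell_s]]=\ell_sp_s$. The means of the singleton bits of depth $s$ sum to $\theta N\varphi'_s(p_s)$ over all vertices. Hence
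\[
\frac1N\E[\df(G'')]\ge\sum_s\theta\ell_s\,p_s\varphi_s'(p_s)-\int_0^1\kappa(q)-\varepsilon .
\]
Comparing with~\eqref{eq:loopsup} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $D=T/L=L/\theta$, and fix $q$. For $0\le j\le T-D$, apply Lemma~\ref{lem:interp} to the function that equals $q(u/\ell_j)$ for $u\le\ell_j$ and zero elsewhere. Keep only the depths $j,\dots,j+D-1$, and divide by $\ell_j\ge e^{-2H}$. Since $\ell_{j+i}=\ell_j\ell_i$, this gives
\[
\sum_{i<D}\theta\ell_i\,\varphi_{j+i}(\bar q(\ell_i))\le\int_0^1\kappa(q)+\frac4L .
\]
Sum over $j$ and divide by $T$. The polynomial $\varphi^{(L)}=\frac1T\sum_{s=D}^{T-D}\varphi_s$, which does not depend on $q$, then satisfies
\begin{equation}\label{eq:riemann}
\sum_{i<D}\theta\ell_i\,\varphi^{(L)}(\bar q(\ell_i))\le\int_0^1\kappa(q)+\frac4L .
\end{equation}
It has degree at most $R$, coefficients in $[0,1]$, and derivative at most one at $1$. By (a), $\varphi^{(L)}(1)\ge\rho-2/R-2/L$.

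Keep $R$ fixed and let $L\to\infty$ along a subsequence on which $\varphi^{(L)}$ converges to a polynomial $\varphi$. Then $\theta,\eta\to0$, and $\ell_{\lfloor a/\theta\rfloor}\to e^{-a}$ for every $a\ge0$. Since $\bar q$ is continuous, Fatou's lemma and~\eqref{eq:riemann} give
\[
\int_0^1\varphi(\bar q(u))\,du=\int_0^\infty e^{-a}\varphi(\bar q(e^{-a}))\,da\le\int_0^1\kappa(q).
\]
So $\varphi$ is admissible, and $\rho^\star\ge\rho-2/R$. Let $R\to\infty$.
\end{proof}

\section{Conclusion}

With free cancellations, the optimal competitive ratio for subadditive buyers is $\rho^\star=0.361\ldots$. No prior information is needed for a constant guarantee, but the ratio $1/2$ that greedy achieves for XOS buyers is out of reach. We leave open whether $\rho^\star$ can be approached with polynomially many demand queries. It would also be interesting to apply the passage from algorithms to hypergraphs of covers to the irrevocable model with independent priors, where the optimal ratio remains unknown.

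\appendix
\section{Explicit bounds on the optimal ratio}

\begin{proposition}\label{prop:num}
$\dfrac{13}{36}\le\rho^\star\le\dfrac12-\dfrac1{6\zeta(3)}$.
\end{proposition}
\begin{proof}
\emph{Lower bound.} Let $\varphi(x)=x^2/12+5x^3/18$. Then $\varphi(1)=13/36$ and $\varphi'(x)=x(1+5x)/6$, so $\varphi'(1)=1$. To verify~\eqref{eq:hardy}, define
\[
w(x)=\frac{394+101x+5x^2}{500},\qquad
Q(x)=x-x(1-x)w(x)=\frac{106x+293x^2+96x^3+5x^4}{500}.
\]
The function $Q$ increases from $0$ to $1$ on $[0,1]$, and direct expansion gives
\[
6wQ'-(1+xw)(1+5x)=\frac{(1-x)(584+3124x+6752x^2-8860x^3-600x^4)}{250000}.
\]
This is nonnegative on $[0,1]$, because $584+3124+6752>8860+600$. For $x<1$, let $Y(x)=-\ln(1-Q(x))$ and $P(x)=\int_0^xY$. Then
\[
\frac{d}{dx}\big(xY-P-\psi(Y)\big)=\frac{(x-Q)Q'}{1-Q}=\frac{xwQ'}{1+xw}\ge\varphi'(x),
\]
and so $xY-P-\psi(Y)\ge\varphi$.

By dominated convergence, we may assume that $q$ is bounded away from $1$. Since $u\bar q'(u)=q-\bar q$ almost everywhere,~\eqref{eq:dual} gives
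\[
\frac d{du}\big(uP(\bar q)\big)=P(\bar q)-\bar q\,Y(\bar q)+q\,Y(\bar q)\le\kappa(q)-\varphi(\bar q).
\]
The left side integrates to $P(\bar q(1))\ge0$, so $\varphi$ is admissible.

\emph{Upper bound.} Let $\varphi=\sum_{r\ge2}\alpha_rx^r$ be admissible. By rescaling,~\eqref{eq:hardy} holds on every interval $(0,U]$, and hence on $(0,\infty)$. Take $q(u)=1/(1+u)$, so that $\bar q(u)=\ln(1+u)/u$, and let $I_r=\int_0^\infty\bar q^{\,r}$. As $\kappa(x)=\sum_{k\ge2}x^k/(k(k-1))$, we get
\[
\sum_r\alpha_rI_r\le\sum_{k\ge2}\frac1{k(k-1)^2}=\zeta(2)-1 .
\]
Integrating by parts and substituting $t=\ln(1+u)$ gives
\[
I_2=2\int_0^\infty\frac{t\,dt}{e^t-1}=2\zeta(2),\qquad
I_3=\frac32\int_0^\infty\frac{t^2\,dt}{(e^t-1)^2}=3\zeta(2)-3\zeta(3).
\]
Let $c=I_2-I_3=3\zeta(3)-\zeta(2)>0$. The sequence $I_r$ is convex, so $I_r+rc\ge I_2+2c=6\zeta(3)$ for every integer $r\ge2$. Using $\sum_rr\alpha_r\le1$, we conclude that
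\[
6\zeta(3)\,\varphi(1)\le\sum_r\alpha_r(I_r+rc)\le\zeta(2)-1+c=3\zeta(3)-1.\qedhere
\]
\end{proof}

\end{document}
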